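\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\lgb}{\mathop{\overline{\log}}\nolimits}
\newcommand{\perm}{\mathrm{perm}_P}
\newcommand{\sort}{\mathrm{sort}_P}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\pagestyle{plain}
\title{Tight Bounds for Local List Ranking in the Parallel External Memory Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider \emph{list ranking} in the parallel external memory model with $P$ processors and blocks of size $B$. Jacob, Lieber and Sitchinava proved an $\Omega(\log^2N)$ lower bound for a specific setting of the parameters and for a game in which an adversary hides the pointers of the list. We determine the complexity of this game for all $P\le N/B$: it is the cost of permuting plus $\Theta(\log P\cdot\log(2+\min\{P,B/\log P\}))$.

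We also remove the adversary. The same bound is tight for list ranking itself, on a random list with all pointers visible, within a precisely defined class of \emph{local} algorithms. A deterministic algorithm attains it. For $P,B=\Theta(\sqrt N)$, the $\Omega(\log^2N)$ bound persists even if a record may encode polynomially many unrelated sublists and an oracle that knows the list broadcasts polynomially many bits in every step.
\end{abstract}

\section{Introduction}

Parallel algorithms for large graphs reduce many tasks, such as rooting a tree or evaluating an expression, to \emph{list ranking}: each of the $N$ nodes of a linked list, stored in arbitrary order, has to learn its distance from the end. A PRAM with $P$ processors does this in time $O(N/P+\log N)$~\cite{AM}. In external memory~\cite{AV} with indivisible records, the problem is as hard as permuting~\cite{Chiang}. In the BSP and MapReduce models with memory $N^{1-\eps}$ per machine, sorting takes $O(1)$ rounds~\cite{Goodrich}, while the best known list ranking algorithms take $\Theta(\log N)$. Proving this gap for arbitrary algorithms on polynomially many machines would imply new circuit lower bounds~\cite{RVW}.

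The \emph{parallel external memory} (PEM) model~\cite{AGNS} has $P$ processors with private caches of size $M$, and a shared memory divided into blocks of size $B$. In one \emph{parallel I/O}, or \emph{step}, each processor reads or writes one block. Reads may be concurrent and writes are exclusive. We assume $M\ge2B$ and $2\le P\le N/B$ throughout. Logarithms are binary by default, and $\lgb x=\max\{1,\log x\}$. Put
\[
d=\max\Big\{2,\min\Big\{\frac MB,\frac N{PB}\Big\}\Big\},\quad
\sort=\frac N{PB}\lgb_d\frac NB,\quad
\perm=\min\Big\{\frac NP,\sort\Big\}.
\]

The closest earlier work is that of Jacob, Lieber and Sitchinava~\cite{JLS}. Building on~\cite{AGS,Greiner}, they give a randomized algorithm with $O(\sort+\log P\cdot\lgb(B/\log P))$ steps, and a lower bound of $\Omega(\perm+\log P)$ for edge contraction. Their main result is an $\Omega(\log^2N)$ bound for the \emph{guided interval fusion} game (GIF), in which the algorithm sees only those pointers that an adversary has revealed. It is proved for $P=M=2B=\sqrt N$, with a remark that it extends to $N=M^{3/2+\eps}$. They ask for a precise description of the algorithms to which such a bound applies, and for lower bounds under weaker restrictions. We know of no later improvement; see~\cite{SPS} for a recent account.

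In MapReduce, $\Omega(\log N)$ rounds are necessary for the tuple-based algorithms of Beame, Koutris and Suciu~\cite{BKS} and for the path-based algorithms of Im and Moseley~\cite{IM}. Both results count rounds of all-to-all communication, and so give nothing beyond $\log N$ in the PEM model. Both also forbid coding unrelated records together (in~\cite{BKS}, after the first round). Such a restriction can matter: coding was recently shown to beat the classical bound for external sorting~\cite{LLL}.

\subsection{Our Contributions}

Our PEM bounds are expressed through the function
\[
\Lambda(x)=\log P\cdot\lgb\min\{P,\,B/x\}.
\]

In Section~\ref{sec:model} we define \emph{$(k,w)$-local} algorithms. They can read all pointers. A record may be an arbitrary function of up to $k$ sublists of arbitrary lengths. It moves according to its own content and to public hints, which an oracle that knows the whole list issues at a rate of $w$ bits per processor and step. Section~\ref{sec:count} extends the permuting bound to the case $k=1$.

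The main theorem is in Section~\ref{sec:local}: for $k\le P^{1-\eps}$, every randomized $(k,w)$-local algorithm needs $\Omega(\Lambda(kw))$ steps on a random list. For the parameters of~\cite{JLS} this is $\Omega(\log^2N)$ whenever $kw\le N^{1/2-\eps}$, and the exponent $1/2$ is best possible for both $k$ and $w$. The same proof gives an $\Omega(\log N)$ round bound in BSP and MapReduce that tolerates coding and advice.

Section~\ref{sec:gif} proves a lower bound for GIF for all parameters, and Section~\ref{sec:upper} gives matching algorithms. As a result, both GIF and $(1,\Theta(\log N))$-local list ranking have complexity
\[
\Theta\big(\perm+\Lambda(\log P)\big).
\]
For example, if $N=PB$ and $P\to\infty$, then local list ranking is asymptotically harder than sorting exactly when $B=\omega(\log P)$.

The lower bounds concern restricted algorithms, as do those of~\cite{BKS,IM,JLS}. An $\Omega(\log^2N)$ bound for arbitrary PEM algorithms remains open.

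\section{Modeling}\label{sec:model}

A \emph{list} is an ordering $v_1,\dots,v_N$ of $[N]$. With $v_{N+1}=\nil$, its \emph{links} are the pairs $e_a=(v_a,v_{a+1})$, and we identify the list with its set of links $\pi$. A subset of $\pi$ splits into maximal paths, its \emph{components}. The length of a component is its number of links.

An \emph{atom} $x$ consists of a value of unlimited size and a set of links $\supp x$, its \emph{support}, which records what the value was computed from. An atom occupies one cell. Initially the caches are empty, and cell $v$ of the shared memory holds an atom whose value and support are the link leaving $v$.

\begin{definition}
A \emph{rule} $f$ maps every finite nonempty set of atoms to a finite, possibly empty, set of values. Applied to a set $X$ of atoms it produces
\[
f[X]=\Big\{\Big(y,\ \bigcup_{x\in X'}\supp x\Big)\ :\ \emptyset\ne X'\subseteq X,\ y\in f(X')\Big\}.
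\]
A \emph{program} fixes one instruction for each step and processor. The instruction may read a given block, adding its atoms to the cache $X$. Alternatively, it may overwrite a given block with $f'[X]$ for a given rule $f'$. It then replaces $X$ by $f[X]$ for a given rule $f$. A read sees the block as it was before the step.
\end{definition}

A program can be run on any subset $L$ of a list by omitting the input atoms of the other links. No capacities are enforced during a run. We call the run on a list $\pi$ \emph{$k$-valid} if, after each step, every block has at most $B$ atoms, every cache has at most $M$ atoms, and every support has at most $k$ components.

A run \emph{finishes} when it creates an atom with support $\pi$. This is the criterion used for edge contraction and GIF in~\cite{JLS}: the rank of the head is a sum over all links. Theorem~\ref{thm:ranks} shows that the main bound does not depend on this convention.

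\begin{definition}
In a \emph{$(k,w)$-local algorithm}, an oracle that knows the list and the random bits broadcasts a \emph{hint} of $wP$ bits before each step. The instructions of the step are an arbitrary function of the random bits and of all hints so far. Every run on a list must be $k$-valid.
\end{definition}

With the random bits fixed, the first $T$ steps follow one of at most $2^{wPT}$ programs. We pad runs that stop early with idle steps.

Rules can copy, delete, compare, hash and encode atoms, and can join overlapping sublists as in pointer jumping. Hints with $w=\Theta(\log N)$ supply addresses, splitters and counts, however these were computed. There are two restrictions. Supports never shrink, and an atom can be affected by the \emph{absence} of another atom only through hints. Because of the second, the class is formally incomparable with that of~\cite{IM}, where a path can notice that its neighbor did not arrive, but where there is neither coding nor advice.

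\begin{definition}
A \emph{local set} $X$ assigns a set of atoms $X(L)$ to every subset $L$ of a list, such that $X(L)=\{x\in X(\pi):\supp x\subseteq L\}$ for every list $\pi\supseteq L$.
\end{definition}

\begin{lemma}\label{lem:local}
For a fixed program, the content of a given cache or block at a given time is a local set. Unions of local sets are local.
\end{lemma}
\begin{proof}
The claim is clear for the initial contents and for unions. An atom produced by a rule has its support in $L$ if and only if all its arguments do. Hence $f[X]$ is local if $X$ is, and the lemma follows by induction on time.\qed
\end{proof}

A \emph{version} is an input block or the result of one write instruction.

\begin{lemma}\label{lem:sources}
Fix a program and $t,\tau\ge0$. Every processor $p$ has a set of at most $2^\tau(t+1)$ versions created by time $t$, its \emph{$(t,\tau)$-sources}, with the following property. The support of every atom that $p$ reads, holds or writes by time $t+\tau$ is a union of supports of atoms in these versions. The sources depend only on which processors write, and which versions each processor reads, in each step.
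\end{lemma}
\begin{proof}
For $\tau=0$, take the versions that $p$ has read. In step $t+\tau+1$, processor $p$ reads at most one version. If it was created by time $t$, add it. Otherwise add the $(t,\tau)$-sources of the processor that wrote it.\qed
\end{proof}

\section{Counting Lower Bounds}\label{sec:count}

The permuting bound of~\cite{JLS} is stated for operations that join disjoint sublists. We need it for overlapping ones as well. In this section the program may be chosen after seeing the list, so the bounds hold for every $w$.

\begin{theorem}\label{thm:count}
No run finishes in fewer than $\log P$ steps. For at least half of all lists, every $1$-valid run needs $\Omega(\perm)$ steps to finish.
\end{theorem}

The first claim is Lemma~\ref{lem:sources} with $t=0$, since there are at least $P$ input blocks. For the second, we follow the two ends of each link until they meet their partners, and count the possible routes as in~\cite{AV,Chiang,Greiner}. Appendix~\ref{app:count} contains the proof.

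\section{The Lower Bound for Local Algorithms}\label{sec:local}

As in~\cite{JLS}, we divide time into stages of $\Theta(\log P)$ steps and show that the known sublists grow by only a constant factor per stage. As in~\cite{IM}, we exploit that rearranging distant parts of the list does not affect an atom. The main new point is that we cut the list at places adapted to the supports. This handles supports with many components, and it makes the failure probability small enough for a union bound over all hints. That way of eliminating advice is standard, see e.g.~\cite{GT}.

\subsection{Progress in One Stage}

In this and the next subsection we fix $\eta\in(0,1)$, put $r=\lceil8/\eta\rceil$ and $\rho=(r+1)^3$, and assume that $P$ is sufficiently large in terms of $\eta$. The parameters $k$ and $\lambda$ satisfy
\begin{equation}\label{eq:par}
1\le k\le P,\qquad A:=\frac{N}{kP^{\eta}}\ge1,\qquad \lambda^{r+3}\le P^{\eta/4}.
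\end{equation}
A set of atoms is \emph{small} if it has at most $A$ atoms and each support has at most $k$ components. We define
\begin{equation}\label{eq:n}
g=\Big\lceil\frac N{24\lambda^{r+2}}\Big\rceil,\qquad
n=\Big\lceil\frac g{16rk}\Big\rceil\ge\frac{N}{384\,rk\lambda^{r+2}}.
\end{equation}

Let $X_1,\dots,X_P$ be local sets, and let $\ell\ge1$ be an integer with $W:=\rho\ell\le\lambda$. Divide the positions of the links into $\lfloor N/W\rfloor$ consecutive \emph{windows} of length $W$ and a remainder. For a list $\pi$, a window is \emph{covered} by $p$ if each of its links is in the support of some atom of $X_p(\pi)$. It is \emph{clean} if it meets no component longer than $\ell$ of any support in $X_1(\pi)\cup\dots\cup X_P(\pi)$.

\begin{lemma}\label{lem:stage}
Call $\pi$ \emph{exceptional} if all $X_p(\pi)$ are small and at least $N/(24\lambda)$ windows are clean and covered. At most a fraction $P^{-n}$ of all lists are exceptional.
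\end{lemma}

\begin{proof}
Let $Y_p(L)$ be the union of all components of length at most $\ell$ of supports in $X_p(L)$. Then $Y_p(L)\subseteq Y_p(\pi)$ for $L\subseteq\pi$. Put $\delta=P^{-\eta/2}$. In the first two steps we fix an exceptional list $\pi$, so that $|Y_p(\pi)|\le Ak\ell\le N\lambda/P^\eta$.

\smallskip\noindent\emph{Step 1: cutting one window.}
Let $I$ be clean and covered by $p$. We find at most $r$ \emph{witnesses} in $X_p(\pi)$ and $r+1$ \emph{cut links} in $I$ with two properties. No witness has a cut link in its support, and between any two consecutive cut links there is a link in the support of a witness.

Suppose that some atom of $X_p(\pi)$ has at least $r+2$ components meeting $I$. Take it as the only witness, and cut once in each of the first $r+1$ gaps between these components.

Otherwise each atom of $X_p(\pi)$ has at most $(r+1)\ell$ links in $I$. Let $h=r(r+1)\ell+1$. As $W\ge(r+1)h+r$, the window contains $r+1$ stretches of $h$ links, separated by $r$ single links. For each separating link take a witness containing it. Together the witnesses have fewer than $h$ links in $I$, so every stretch has a link that they all avoid. Cut these links.

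The $r$ paths between consecutive cut links are the \emph{pieces} of $I$. The offsets of the cut links within $I$ form its \emph{pattern}. There are at most $\lambda^{r+1}$ patterns, so some set $G$ of $g$ clean and covered windows shares one pattern.

\smallskip\noindent\emph{Step 2: choosing compatible windows.}
Say that $I\in G$ \emph{needs} another window $I'\in G$ if the support of a witness of $I$ meets $I'$. Only components of length at most $\ell$ meet clean windows, and each meets at most two. So $I$ needs at most $2rk$ windows.

Select each window of $G$ independently with probability $q=1/(4rk)$. A selected window \emph{survives} if no window that it needs is selected. The number of survivors is at most $g$ and has expectation at least $qg/2$. Therefore it is at least $\lceil qg/4\rceil=n$ with probability at least $q/4\ge1/(16rP)$.

For each $p$, the expected number of selected windows meeting $Y_p(\pi)$ is at most
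\[
\frac{qN\lambda}{P^\eta}\le\frac{4n}{g}\cdot\frac{N\lambda}{P^\eta}\le\frac{96\lambda^{r+3}n}{P^\eta}\le\frac{\delta n}6 .
\]
By the Chernoff bound, this number reaches $\delta n$ with probability at most $2^{-\delta n}$. From \eqref{eq:par} and \eqref{eq:n} we get $\delta n\ge P^{\eta/4}/(384r)$, so $P2^{-\delta n}<1/(16rP)$. Hence there is a set $H\subseteq G$ of $n$ windows, none of which needs another, such that each $Y_p(\pi)$ meets at most $\delta n$ of them.

Let $L$ be $\pi$ without the cut links of the windows in $H$. All witnesses of these windows have their supports in $L$. By locality, and because the windows are clean, the following two statements hold.
\begin{itemize}
\item[(a)] For each window of $H$ there is a $p$ such that all its $r$ pieces contain a link of $Y_p(L)$.
\item[(b)] For each $p$ and $i$, at most $\delta n$ of the $i$-th pieces of the windows of $H$ contain a link of $Y_p(L)$.
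\end{itemize}

\smallskip\noindent\emph{Step 3: counting.}
Now fix a pattern and a set $H$ of $n$ windows. They define pieces and a set $L$ for every list. Call two lists equivalent if one arises from the other by permuting, separately for each $i\in[r]$, the $i$-th pieces among the windows of $H$. Each class has $(n!)^r$ members. They all have the same $L$, and thus the same sets $Y_p(L)$.

If a class satisfies (b), then a member satisfying (a) is specified by choosing, for each window, a value $p$ and $r$ pieces with at most $\delta n$ options each. So the fraction of lists satisfying (a) and (b) is at most
\[
\frac{\big(P(\delta n)^r\big)^n}{(n!)^r}\le\big(P(\eu\delta)^r\big)^n\le\big(\eu^rP^{-3}\big)^n.
\]
There are at most $P$ patterns and at most $(\eu N/n)^n\le(384\,\eu rk\lambda^{r+2})^n\le P^{3n/2}$ sets $H$. The fraction of exceptional lists is therefore at most $P(\eu^rP^{-3/2})^n$. For large $P$ we have $n\ge4$ and $\eu^r\le P^{1/4}$, so this is at most $P^{-n}$.\qed
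\end{proof}

\subsection{Progress over Many Stages}

Hints can be used to build a few very long sublists early. The next lemma shows that their effect spreads slowly.

Let $X_{j,p}$, for $0\le j<J$ and $p\in[P]$, be local sets. For a list $\pi$, let $U_{j,p}$ be the union of the supports in $X_{j,p}(\pi)$. Call $\pi$ \emph{regular} if every $X_{j,p}(\pi)$ is small and each support in it is a single link or, if $j\ge1$, is contained in some $U_{j-1,p'}$. Put $\ell_j=(2\rho)^j$ and $Z_0=\emptyset$. Let $Z_{j+1}$ be the union of all components longer than $\ell_{j+1}$ of the sets $U_{j,1},\dots,U_{j,P}$.

\begin{lemma}\label{lem:many}
Let $\lambda=(10\rho)^J$ satisfy \eqref{eq:par}. At most a fraction $JP^{-n}$ of all lists are regular and have $|Z_J|>N/24$.
\end{lemma}
\begin{proof}
For each $j$, apply Lemma~\ref{lem:stage} to the sets $X_{j,p}$ with $\ell=\ell_j$ and $W=\rho\ell_j$. Let $\pi$ be regular and not exceptional for any $j$, and put $\mu=N/(24\lambda)$.

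Consider stage $j$. By regularity, a window that misses $Z_j$ is clean. A component of $Z_j$ has some length $s>\ell_j$ and meets at most $s/W+2\le3s/\ell_j$ windows. So at most $3|Z_j|/\ell_j+\mu$ windows are covered.

A component of $U_{j,p}$ longer than $\ell_{j+1}=2W$ consists of one or more covered windows and fewer than $W$ further links at either end. Hence $|Z_{j+1}|\le3W(3|Z_j|/\ell_j+\mu)$. For $z_j=|Z_j|/\ell_j$ this gives $z_{j+1}\le5z_j+2\mu$. Thus $z_J\le5^J\mu$ and $|Z_J|\le\lambda\mu=N/24$.\qed
\end{proof}

\subsection{List Ranking in the PEM Model}

\begin{theorem}[Main theorem]\label{thm:main}
Fix $\eps\in(0,1)$, and let $1\le k\le P^{1-\eps}$ and $w\ge1$. On a uniformly random list, with probability at least $1-P^{-P}$, a randomized $(k,w)$-local algorithm needs
\[
\Omega(\Lambda(kw))=\Omega\Big(\log P\cdot\lgb\min\Big\{P,\frac B{kw}\Big\}\Big)
\]
parallel I/Os to finish. The hidden constant depends only on $\eps$.
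\end{theorem}
\begin{proof}
If $\min\{P,B/(kw)\}$ is bounded by a constant depending on $\eps$, the first part of Theorem~\ref{thm:count} suffices. Otherwise let $\eta=\eps/2$, and let $J\ge1$ be maximal such that $\lambda=(10\rho)^J$ satisfies
\[
\lambda^{r+4}\le\min\{P^{\eta/4},B/(kw)\}.
\]
Then \eqref{eq:par} holds. Put $\tau=\lfloor(\eps/4)\log P\rfloor$ and $T=J\tau$. We have $T=\Omega(\Lambda(kw))$ and $T\le\log^2P$.

Fix a program with $T$ steps, and let $X_{j,p}$ be the set of atoms in the $(j\tau,\tau)$-sources of $p$. It is local by Lemma~\ref{lem:local}. If the run on $\pi$ is $k$-valid, then
\[
|X_{j,p}(\pi)|\le2^\tau TB\le P^{\eps/2}N/P\le A .
\]
Each atom of $X_{j,p}(\pi)$ is an input atom or was written by some processor $p'$ by time $j\tau$. In the second case its support lies in $U_{j-1,p'}$ by Lemma~\ref{lem:sources}. So $\pi$ is regular. If the run finishes, then some $U_{J-1,p}$ equals $\pi$, and $|Z_J|=N$ because $\ell_J<N$. By Lemma~\ref{lem:many}, the program has a valid finishing run on at most a fraction $JP^{-n}$ of all lists.

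We have $N\ge PB$, $\lambda\ge384r$ and $\lambda\ge3J$, so \eqref{eq:n} gives $n\ge wP\lambda^2/(384r)\ge3wPJ$. For fixed random bits the algorithm uses at most $2^{wPT}\le P^{wPJ}$ programs. It therefore finishes within $T$ steps with probability at most $JP^{-2wPJ}\le P^{-P}$.\qed
\end{proof}

For $P=M=2B=\sqrt N$ the theorem gives $\Omega(\log^2N)$ whenever $kw\le N^{1/2-\eps}$. Some limit of this kind is necessary. If $w=B$, then $O(\log N)$ steps suffice by Theorem~\ref{thm:upper}. If $k=P$, then the input can be packed into $M$ atoms and gathered in one cache in $O(\log N)$ steps.

An algorithm might hope to find the ranks without ever building an atom of full support. Say that a run \emph{reports the ranks} if, at its end, the shared memory holds an atom with a value ``$v$ has rank $i$'' for every node $v$, and all such statements in it are true. Nothing is required of the supports of these atoms beyond validity. The following is proved in Appendix~\ref{app:ranks}.

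\begin{theorem}\label{thm:ranks}
If $\min\{P,B/(kw)\}$ exceeds a constant depending on $\eps$, then the bound of Theorem~\ref{thm:main} also holds for reporting the ranks, with probability at least $1-2P^{-P}$.
\end{theorem}

\subsection{List Ranking in BSP and MapReduce}

In the distributed version of the model, the input cells are spread over the machines in a fixed way. In a round, every machine $p$ sends $f_{p,p'}[X_p]$ to every machine $p'$, itself included, where $X_p$ is its content and $f_{p,p'}$ is a rule. Each machine then holds the atoms that it received. The rules depend on the round, the random bits and the hints.

\begin{theorem}\label{thm:bsp}
Fix $\eps\in(0,1)$ and an integer $c\ge1$. Suppose that there are at most $N^c$ machines, that supports have at most $k$ components, that each machine holds at most $N^{1-\eps}/k$ atoms, and that the hints have at most $N^{1-\eps}/k$ bits in total. Then finishing a random list takes $\Omega(\log N)$ rounds with probability $1-o(1)$.
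\end{theorem}
\begin{proof}
Add idle machines so that $P=N^c$, and put $\eta=\eps/c$, so that $A=N^{1-\eps}/k$. Let $J=\Omega(\log N)$ be maximal such that $\lambda=(10\rho)^J$ satisfies \eqref{eq:par}. For fixed hints and random bits, let $X_{j,p}$ be the content of machine $p$ after $j$ rounds. These sets are local, as in Lemma~\ref{lem:local}, and a list whose run respects the limits is regular. By Lemma~\ref{lem:many}, the probability of finishing within $J$ rounds is at most $2^{A+1}JP^{-n}$. This is $o(1)$, because $n\ge AN^{3\eps/4}/(384r)$.\qed
\end{proof}

\section{Guided Interval Fusion for All Parameters}\label{sec:gif}

We recall the game from~\cite{JLS}. Let $N$ be a power of two. The $N$ named input atoms represent the intervals $[a-1,a]$, $a\in[N]$, in a hidden order. A central controller moves, copies and deletes atoms. It may try to \emph{fuse} any two atoms in one cache. The attempt succeeds if their intervals intersect, and then creates an atom for the union. The goal is an atom for $[0,N]$.

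The \emph{level} of a boundary $a$ is the exponent of the largest power of two dividing it, and $0$ and $N$ have the highest level. Whenever an atom $[a,b]\ne[0,N]$ has no revealed boundary, the \emph{guide} reveals the one of lower level, or $a$ in case of a tie. It does so by naming the two input atoms that meet there.

The controller makes a separate decision for every atom, so Theorem~\ref{thm:main} does not apply. It also learns from failed attempts. We account for both through a guessing game, analyzed in Appendix~\ref{app:guess}.

\begin{lemma}\label{lem:guess}
Let $n$ items be in uniformly random order. A deterministic player adaptively makes at most $s$ \emph{lookups}, each asking for the position of an item or for the item at a position. It also makes at most $Q$ \emph{guesses}, each asking whether one given item directly follows another. If $m\ge1$ and $s+2m\le n/2$, then the probability that more than $s+2m$ distinct guesses are correct is at most $(2\eu Q/(mn))^m$.
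\end{lemma}

\begin{theorem}\label{thm:gif}
On a uniformly random instance, every randomized algorithm for GIF needs $\Omega(\perm+\Lambda(\log P))$ parallel I/Os in expectation.
\end{theorem}
\begin{proof}
Identify $[a-1,a]$ with the link $e_a$. Then each play of GIF is a $1$-valid run of some program, and Theorem~\ref{thm:count} gives $\Omega(\perm+\log P)$. This suffices if $\min\{P,B/\log P\}=O(1)$. It also suffices if $N/B>P^2$, since then $\perm\ge P$.

In the remaining case, fix the random bits. Let $J\ge1$ be maximal such that $\lambda=4^J$ satisfies $\lambda^3\le\min\{P^{1/8},B/\log P\}$. Put
\[
\tau=\Big\lfloor\frac{\log P}8\Big\rfloor,\qquad T=J\tau,\qquad m=\Big\lfloor\frac N{4J\lambda}\Big\rfloor\ge\frac N{\lambda^3}\ge P\log P .
\]
Then $T=\Omega(\Lambda(\log P))$ and $T\le\log^2P$.

For $0\le j<J$, a \emph{$j$-cut} is a multiple of $4^j$ strictly between $0$ and $N$. The $j$-cuts divide the input into $n=N/4^j$ \emph{segments}, each a sequence of names. A cut is \emph{crossed} once it lies in the interior of an atom. Let $\sigma_j$ be the number of $j$-cuts crossed by time $(j+1)\tau$, and let $\sigma_{-1}=0$. We claim that
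\begin{equation}\label{eq:gif}
\Pr\big[\sigma_{j-1}\le2mj\ \text{ and }\ \sigma_j>2m(j+1)\big]\le P^{3P\tau-m/2}.
\end{equation}

Condition on the unordered set of segments. Their order is then uniform, and they are the items of Lemma~\ref{lem:guess}. The player first simulates the game up to time $j\tau$, keeping each atom as a sequence of names. For $j=0$ there is nothing to do. For $j\ge1$ it handles two kinds of events.
\begin{itemize}
\item \emph{Fusion attempts.} The segments determine the outcome, unless one atom ends where a segment ends and the other begins where a segment begins. Then the player guesses that these segments are adjacent, never repeating a guess. Every end of an atom in a cache is an end of one of the at most $BT$ atoms read by that processor. So there are at most $P(BT)^2$ such guesses.
\item \emph{Moves of the guide.} If an atom has an endpoint inside a segment, then its endpoint of lower level is inside a segment, and the segments determine the move. Otherwise the atom is a union of whole segments. The player looks up the position and both neighbors of each of them, once per segment, which determines the move. Each such segment has three crossed $(j-1)$-cuts in its interior. So at most $\sigma_{j-1}$ lookups are needed. The player gives up if it needs more than $s=2mj$.
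\end{itemize}

A \emph{schedule} for the next $\tau$ steps says, for each processor and step, whether it idles, writes, or reads a specified version. There are at most $(\lceil N/B\rceil+PT+2)^{P\tau}\le P^{3P\tau}$ schedules, and we use one player for each. From its schedule and its simulation, the player knows the atoms in the $(j\tau,\tau)$-sources of every processor. For each pair $x,y$ of source atoms of the same processor, it guesses that the segment in which $y$ begins follows the one in which $x$ ends. In total it makes at most $Q=2P(2^\tau BT)^2$ guesses.

A cut is first crossed when an atom ending there is fused with an atom beginning there. If this happens by time $j\tau$, the simulation makes the corresponding correct guess. If it happens in the next $\tau$ steps, then by Lemma~\ref{lem:sources} the processor has source atoms ending and beginning at the cut. Hence, on the event in \eqref{eq:gif}, the player with the true schedule makes more than $s+2m$ distinct correct guesses. We have $s+2m\le2mJ\le n/2$ and, for large $P$,
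\[
\frac{2\eu Q}{mn}\le4\eu\,\lambda^4T^2P^{-3/4}\le P^{-1/2}.
\]
Lemma~\ref{lem:guess} and a union bound over the schedules give \eqref{eq:gif}.

The exponent in \eqref{eq:gif} is at most $-(P\log P)/8$. So with probability at least $1/2$ none of these $J$ events occurs, and then $\sigma_{J-1}\le2mJ\le N/(2\lambda)$. There are $4N/\lambda-1$ different $(J-1)$-cuts, so one of them is not crossed at time $T$.\qed
\end{proof}

\section{Upper Bounds}\label{sec:upper}

As usual, a record of $O(\log N)$ bits occupies one cell.

\begin{theorem}\label{thm:upper}
There is a constant $c_0$ such that the following hold.
\begin{itemize}
\item[(i)] A deterministic PEM algorithm, using no oracle, ranks every list with $O(\perm+\Lambda(\log P))$ parallel I/Os. It can be expressed as a $(1,c_0\log N)$-local algorithm.
\item[(ii)] For every $w\ge c_0\log N$, a deterministic $(1,w)$-local algorithm ranks every list with $O(\perm+\Lambda(w))$ parallel I/Os.
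\item[(iii)] GIF can be solved with $O(\perm+\Lambda(\log P))$ parallel I/Os.
\end{itemize}
The algorithms in (i) and (ii) both finish and report the ranks.
\end{theorem}

We follow the scheme of~\cite{AGS,JLS}: bridge out independent sets by sorting, and switch to a PRAM algorithm when the list is short. Part (i) makes the bound of~\cite{JLS} deterministic. It also replaces $B/\log P$ by $\min\{P,B/\log P\}$, by stopping as in~\cite{Dehne} once the list fits on one processor. The proof is in Appendix~\ref{app:upper}.

\begin{corollary}
For $w\ge c_0\log N$, the deterministic and the expected randomized complexity of finishing a list with a $(1,w)$-local algorithm are $\Theta(\perm+\Lambda(w))$. If also $w=O(\log N)$, this equals $\Theta(\perm+\Lambda(\log P))$, which is the complexity of GIF.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:count}, \ref{thm:main}, \ref{thm:gif} and~\ref{thm:upper}. It remains to compare $\Lambda(w)$ and $\Lambda(\log P)$ for $w=\Theta(\log N)$. If $N/B>P^2$, then $\perm$ dominates both. If $N\le P^4$, then $w=\Theta(\log P)$. In the remaining case $B\ge\sqrt N$, so $B/w=\Omega(P)$ and both are $\Theta(\log^2P)$.\qed
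\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:count}}\label{app:count}

Consider a $1$-valid run that finishes within $T$ steps, and fix $a<N$. In the derivation of the final atom there is an atom that contains both $e_a$ and $e_{a+1}$, although none of its arguments does. Supports are paths, so one argument ends with $e_a$ and another begins with $e_{a+1}$.

Every derived atom that ends with $e_a$ has an argument that ends with $e_a$. Tracing back gives a route from the input cell of $v_a$ to the cache in which the two arguments meet. Send a token $(v_a,\mathrm{out})$ along this route, and likewise a token $(v_{a+1},\mathrm{in})$ along the route of the other argument. Remove the pair as soon as both tokens have made their last move. Doing this for all $a$ puts at most two tokens on any atom, and the removed pairs determine the list.

Let $b=N/B$. Starting with both tokens of every node in its input cell, we describe the movements step by step.
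\begin{itemize}
\item Each processor idles, writes, or reads a specified version. These are at most $b+PT+3$ options.
\item Each of the at most $2B$ tokens in a version being read, taken in a fixed order, has three options. It stays, or it enters the cache, or it enters and is removed together with a token already there.
\item A writing processor with $m_p$ tokens chooses at most $2B$ of them, in at most $\binom{m_p+2B}{2B}\le(\eu(1+m_p/(2B)))^{2B}$ ways. We have $\sum_pm_p\le\min\{2MP,2N\}\le2dBP$. By the AM--GM inequality, the product over all processors is at most $(\eu(1+d))^{2BP}$.
\end{itemize}
For each of the $N-1$ removals we also name the partner among the at most $\mu=\min\{4M,2BT\}$ tokens in the cache. If half of all lists have such a run, then
\begin{equation}\label{eq:count}
\frac12\Big(\frac N{\eu\mu}\Big)^N\le(b+PT+3)^{PT}\,\big(3\eu(1+d)\big)^{2BPT}.
\end{equation}

We may assume that $b$ is large and that $T\le(b/P)\log b$, since otherwise $T=\Omega(\perm)$ already. Also $T\ge b/P$, because every input block must be read.

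If $\mu\le B\sqrt b$, then \eqref{eq:count} gives $N\log b=O(PT(\log b+B\log d))$. Hence $T=\Omega(\min\{N/P,(b/P)\log_db\})$. Together with $T\ge b/P$, this is the claim.

If $\mu>B\sqrt b$, then $T>\sqrt b/2$ and $M/B>\sqrt b/4$. If $b/P\ge b^{1/4}$, then $d\ge b^{1/4}$ and $\perm=O(b/P)=O(T)$. Otherwise $\perm\le b^{1/4}\log b=O(T)$.\qed

\subsection{Proof of Theorem~\ref{thm:ranks}}\label{app:ranks}

Use the parameters from the proof of Theorem~\ref{thm:main}. That proof shows that $|Z_J|>N/24$ has probability at most $P^{-P}$. Fix a program with $T$ steps. We count the lists $\pi$ with $|Z_J|\le N/24$ on which its run is $k$-valid and reports the ranks.

Let $\ell=\ell_J$, and divide $\pi$ into windows of $2\ell$ links. There are at least $N/(4\ell)$ windows, and at most $3|Z_J|/\ell\le N/(8\ell)$ of them meet $Z_J$. For each remaining window $I$, take an atom $x_I$ that reports the rank of its first node.

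By Lemma~\ref{lem:sources}, all components of $\supp x_I$ longer than $\ell$ lie in $Z_J$. So $I$ has a link outside $\supp x_I$, and $\supp x_I$ meets at most $2k$ of the remaining windows. A digraph with out-degrees at most $2k$ has an independent set with at least a fraction $1/(4k+1)$ of its vertices. We can therefore choose $m=\lceil N/(40k\ell)\rceil$ windows and delete one link from each, such that the resulting set $L$ contains the supports of all their atoms $x_I$.

The set $L$ divides $[N]\cup\{\nil\}$ into $m+1$ paths, possibly single nodes. Each of the $m$ paths without $\nil$ contains the first node of a chosen window. By Lemma~\ref{lem:local}, the run on $L$ makes only statements that are true for $\pi$, and these include the ranks of those nodes. So $L$ determines $\pi$ among the lists being counted.

A set obtained by deleting $m$ links from a list is contained in exactly $m!$ lists, so there are $N!\binom Nm/m!$ such sets. The fraction of lists being counted is thus at most
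\[
\Big(\frac{\eu^2N}{m^2}\Big)^m\le\Big(\frac{12000\,k\lambda^2}B\cdot\frac kP\Big)^m\le P^{-\eps m}.
\]
Finally, $\eps m\ge\eps wP\lambda^{r+3}/40\ge2wPJ$. A union bound over the at most $P^{wPJ}$ programs adds at most $P^{-P}$ to the failure probability.\qed

\subsection{Proof of Lemma~\ref{lem:guess}}\label{app:guess}

An item is \emph{located} once it has occurred in a lookup or in a correct guess, and we then reveal its position. A guess is \emph{fresh} if one of its items is not yet located. If fewer than $m$ fresh guesses are correct, then at most $s+2m$ items are ever located. In that case at most $s+2m$ distinct guesses are correct, since each item has at most one successor.

Fix a set $F\subseteq[Q]$ of size $m$. Consider the modified game in which every fresh guess with index outside $F$ is answered ``no'' without looking at the order, and in which the player is stopped if it exceeds its budgets. If the first $m$ correct fresh guesses of the real game have the indices in $F$, then the two games agree up to the last of these guesses. So all guesses in $F$ are fresh and correct in the modified game.

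Take a history of the modified game in which the guesses in $F$ have so far been fresh and correct. It occurs if and only if the located items are at their revealed positions. Given this history, the $u\ge n-s-2m\ge n/2$ other items are uniformly distributed over the free positions. A fresh guess with one located item is correct with probability at most $1/u$. With no located item, the probability is at most $(u-1)/(u(u-1))=1/u$. Summing over $F$ gives the bound $\binom Qm(2/n)^m\le(2\eu Q/(mn))^m$.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

The current list consists of $n$ \emph{edges}. Each is a record with the two end nodes and the length of a sublist of the input. We describe an ordinary algorithm. In its local version these records are the atoms. All other data serve only to choose instructions and are replaced by hints.

\subsubsection{Sorting.}
We use two known facts. For $2\le D\le b$, there is a sorting network on $b$ wires with $O(\log_Db)$ layers of disjoint sorters, each on at most $D$ wires~\cite{Chvatal}. A sorting network also sorts if each wire carries $B$ keys and each sorter sorts all keys on its wires. This is \cite[Exercise~5.3.4--38]{Knuth} for comparators, and it follows for larger sorters by building them from comparators.

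To sort $O(n)$ records, let the wires be their blocks, with empty cells counted as $+\infty$. Take $D=\lfloor d(n)\rfloor$, where $d(n)=\max\{2,\min\{M/B,n/(PB)\}\}$. A sorter fits in one cache, and a layer takes $O(\lceil n/(PB)\rceil)$ steps. So sorting takes $O(s(n))$ steps, where
\[
s(n)=\Big\lceil\frac n{PB}\Big\rceil\lgb_{d(n)}\frac nB+\log P .
\]
The networks are fixed in advance. Our keys are distinct and have $O(\log N)$ bits. Each block written consists of the atoms of the cache in some key range, so a hint with two keys specifies the rule.

\subsubsection{Joins.}
Make two copies of each edge $(u,v)$, with keys $(v,0)$ and $(u,1)$, and sort them. Each edge is now next to its successor. A scan over pairs of consecutive blocks passes $O(\log N)$ bits from every edge to its predecessor, or to its successor. The rule combines two atoms with matching keys, so supports stay connected. The last edge is recognized by $\nil$, and the first by a hint naming the head.

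\subsubsection{One Round of Contraction.}
Color each edge by its first node, and apply two rounds of deterministic coin tossing~\cite{CV}, using one join each. Adjacent edges now have different colors from a set of size $\chi=O(\log\log N)$. For each ordered pair of colors, count the adjacent pairs of edges with these colors.

For a random set $C$ of colors, the expected number of edges with color in $C$ whose successor has color outside $C$ is $(n-1)/4$. From the $\chi^2$ counts, the method of conditional expectations finds a set $C$ that reaches this number. (Reducing the number of colors before derandomizing is a known device, see e.g.~\cite{CDP}.) Each such edge absorbs its successor, which is set aside. These pairs are disjoint, so at most $7n/8$ edges remain if $n\ge2$. The set $C$ is a hint of $\chi$ bits. Once an edge has learned the colors of both neighbors, its own value determines its role. The round takes $O(1)$ joins and sorts, apart from finding $C$.

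If $B\ge\chi^2$, the counts fit in one block and are summed along a tree in $O(s(n))$ steps. Otherwise one more sort yields the counts, and one processor finds $C$ in $\chi^{O(1)}$ steps. Let $y=N/(PB)$. In this second case we will use $O(\lgb y+\log\chi)$ rounds, and $\sort=\Omega(y\log N/\lgb y)$. So these extra steps total $O(\sort)$.

After the contracted list has been ranked, the rounds are undone in reverse order. An edge that was set aside adds its length to the rank of its last node. This takes $O(1)$ joins and sorts per round and keeps supports connected. The atom with the rank of the head has full support.

\subsubsection{The Cost of Contraction.}
Consider first the rounds with $n_i=y_iPB>PB$ edges. Here $y_i\le(7/8)^iy$ and $\log d/\log d(n_i)\le1+\log(y/y_i)$. So the first terms of $s(n_i)$ sum to $O(\sort)$. The second terms sum to $O(\lgb y\cdot\log P)$, which is $O(\sort)$ because $\sort\ge y\log P/\lgb y$.

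Every later round costs $O(\log P)$. For $x\ge1$, contracting to at most $\max\{B,Px\}$ edges therefore takes $O(\sort+\Lambda(x))$ steps.

\subsubsection{Part (i).}
A list of $n$ edges can be ranked directly in $O(n/P+\log n)$ steps. Put each edge in its own block, addressed by its first node. Find the order of the edges by simulating, on a copy of the pointers, the deterministic EREW PRAM algorithm of~\cite{AM}, which takes time $O(n/P+\log n)$. Move the edges into this order and compute the suffix sums of their lengths along a tree. In each step a processor handles $O(1)$ atoms, which a hint can name, and only adjacent sublists are combined.

If $N/P\le\sort$, apply this method to the input, at cost $O(N/P+\log N)=O(\perm+\log P)$. Otherwise contract with $x=\log P$. The remaining list fits in one block, or is ranked directly in $O(\log P)$ steps.

\subsubsection{Part (ii).}
The case $N/P\le\sort$ is as before. Otherwise contract with $x=\min\{w,B\}$, noting that $\Lambda(x)=\Lambda(w)$. Suppose that $n>B$ edges remain. They form at most $P$ groups of $B$ consecutive edges, the last possibly shorter.

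There are at most $(NP)^n$ assignments of group numbers to $n$ node names. A random function $[N]\to[P]$ agrees with a given one with probability $P^{-n}$. So some fixed family of $\lceil P^nn\ln(NP)\rceil+1$ functions realizes all of them. The oracle names a suitable function with $n\log P+O(\log N)$ bits, which takes $O(\log P)$ steps since $n\le Pw$.

Sorting by group number and name puts each group in one block. Each group is contracted by one processor, the at most $P$ resulting edges are ranked directly, and the groups are expanded again. All this takes $O(\log P)$ steps.

\subsubsection{Part (iii).}
When the current atoms are the dyadic intervals of length $2^j<N$, the guide has revealed exactly the boundaries of level at most $j$. The controller thus knows which atoms are siblings. It sorts siblings next to each other and fuses them, which halves their number $n$ in $O(s(n))$ steps. Alternatively, with one atom per block, a round takes $O(\lceil n/P\rceil)$ steps, and all remaining rounds take $O(n/P+\log n)$. Switching between the two methods as in part (i) gives the bound.\qed

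\end{document}
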